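# Which dividing lines survive a generic endomorphism?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chini proved that adding a generic endomorphism to a definable vector space preserves NATP. We show that this construction, and more generally the addition of a generic module structure, also preserves NSOP$_n$ for every $n$, the absence of grids, and NPM$^{(k)}$ for every $k$. It preserves NCTP when algebraic closure has exchange. In general it preserves neither NCTP, nor NBTP, nor the absence of weaves, even when the starting theory is NIP. The counterexamples show that NBTP $\subsetneq$ NCTP $\subsetneq$ NATP.

## 1. Introduction

Let $T$ be a model-complete $L$-theory that defines, without parameters, an infinite vector space $V$ over a field $K$. Chini [C1] studies the theories $T^C_\theta$ obtained by adding an endomorphism $\theta$ of $V$ subject to a *kernel configuration* $C$ (recalled in §3). He proves [C1, Theorem 3.39] that $T^C_\theta$ has a model companion $T\theta^C$ if $T$ satisfies the following condition.

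**(H4)** For each formula $\psi(\bar x,w)$ with $\bar x$ ranging over $V$, some formula in $w$ expresses that $\psi(\bar x,w)$ implies no finite disjunction of non-trivial linear dependencies in $\bar x$ over $V$.

We ask which dividing lines pass from $T$ to $T\theta^C$. Besides the NSOP$_n$ hierarchy, we consider the following classes (see [Ki] for the implications):
$$\mathrm{NIP}\Rightarrow\mathrm{NTP}_2\Rightarrow\mathrm{NBTP}\Rightarrow\mathrm{NCTP}\Rightarrow\mathrm{NATP}\Rightarrow\mathrm{NGP}\Rightarrow\mathrm{NPM}^{(2)}\Rightarrow\mathrm{NPM}^{(3)}\Rightarrow\cdots,$$
$$\mathrm{NCTP}\Rightarrow\mathrm{NWP}\Rightarrow\mathrm{NGP}.$$
An incomplete theory belongs to a class if all its completions do.

### Previous results

- Under (H4), if $T$ is NATP then so is $T\theta^C$ [C4, Theorem 4.1]. That paper raises the same question for NSOP$_1$, NCTP and NBTP. It also notes that no NATP theory with BTP was known.
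- If $T$ is a non-linear o-minimal expansion of an ordered group satisfying (H4), and $C$ is non-trivial, then $T\theta^C$ has TP$_2$ [C5]. So NIP and NTP$_2$ are not preserved. The upper bound obtained there is NATP.
- NSOP$_1$ is preserved by generic functions [KR1] and, under hypotheses on the common reduct, by interpolative fusions [KTW].
- J. Kim [Ki] proves that all the displayed classes are preserved by several other constructions, including lovely pairs and generic derivations. His results do not cover generic endomorphisms.

### New results

Let $R$ be a non-zero unital associative $K$-algebra. Let $L^*$ be $L$ with function symbols for the elements of $R$. Let $T_R$ be $T$ together with axioms making $V$ an $R$-module extending its $K$-structure; the new functions are $0$ outside $V$. By Lemma 3.1, every $T\theta^C$ is, up to definitions, the model companion of some $T_R$.

**Theorem A.** *Suppose that $T_R$ has a model companion $T^*$.*

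1. *For each $n\ge3$, $T^*$ is NSOP$_n$ if and only if $T$ is.*
2. *The same holds for NATP, for NGP, and for NPM$^{(k)}$ for each $k\geq 2$.*
3. *If algebraic closure in $T$ has exchange, the same holds for NCTP.*

Part 2 contains the main theorem of [C4]. Its proof does not use that theorem or (H4). Part 3 improves NATP to NCTP for the o-minimal examples of [C5].

Since SOP$_1$, SOP$_2$ and SOP$_3$ coincide [Mu, Che], part 1 holds for every $n\geq1$. This gives the preservation of NSOP$_1$ expected in [C4]. That case overlaps with [KTW], because $T\theta^C$ can be viewed as a fusion over the theory of vector spaces. The main new content of part 1 is therefore $n\ge4$.

**Theorem B.** *Let $K=\mathbb Q$ and let $C$ be any non-trivial kernel configuration. Both theories $T$ below are NIP and satisfy (H4).*

1. *Let $T$ be the Morleyized theory of the valued field $\mathbb R((t))$ with its leading-coefficient map, and let $V$ be the multiplicative group of positive residues. Then every completion of $T\theta^C$ is NATP but has both CTP and WP.*
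2. *Let $T=\mathrm{RCF}$, and let $V$ be the multiplicative group of positive elements. Then every completion of $T\theta^C$ is NCTP but has BTP.*

Together, Theorems A and B decide preservation for every displayed class, and show that exchange cannot be dropped from A(3). They also give the following separations, which to my knowledge are new.

**Corollary C.** *NBTP $\subsetneq$ NCTP $\subsetneq$ NATP, and NATP does not imply NWP. The New Kim's Lemma of [KR2] can fail in an NATP theory.*

The last statement follows because New Kim's Lemma implies NCTP [H1].

The only obstruction to lifting an amalgam from $T$ to $T^*$ is an unwanted linear relation. We remove such relations by replacing each index of a configuration with many copies of itself. Combs have no room for these copies, and Theorem B(1) exploits this.

## 2. Definitions and standard facts

For $n\ge3$, a theory has **SOP$_n$** if some formula $\rho(x,y)$ has an infinite chain, meaning $\rho(a_i,a_j)$ for all $i<j$, but has no directed $n$-cycle.

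We describe four properties uniformly, as *patterns*.

| Pattern | Index structures | Good sets | Paths |
|---|---|---|---|
| ATP | ordered meet-trees $(\trianglelefteq,\wedge,<_{\rm lex})$ | antichains | chains |
| CTP | ordered meet-trees | combs | chains |
| GP | sets with two linear orders | sets on which the orders agree | sets on which they are opposite |
| PM$^{(k)}$ | ordered $k$-uniform hypergraphs | cliques | edgeless sets |

A *comb* is an antichain in which $\eta_0<_{\rm lex}\eta_1<_{\rm lex}\eta_2$ implies $\eta_0\wedge\eta_2\triangleleft\eta_0\wedge\eta_1$. Paths are ordered by the (first) linear order. An index structure is *universal* if it embeds all finite ones.

A formula $\varphi(x,y)$ *has the pattern* if there are $\ell<\omega$ and a family $(b_\eta)$, indexed by a universal structure, such that $\{\varphi(x,b_\eta):\eta\in X\}$ is consistent for every good set $X$ and $\ell$-inconsistent for every path $X$.

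For theories, these agree with the usual definitions [AKL, H1, H2, Ki]:

- For ATP one can always find a witness with $\ell=2$ [AKL, Lemma 3.20].
- For both tree patterns, binary trees suffice. The map $\langle n_1,\dots,n_j\rangle\mapsto 1^{n_1}0\cdots1^{n_j}0$ preserves chains, antichains and combs.
- GP is usually stated for chains and antichains of the product order on $\omega^2$. To pass between the two forms, give $\omega^2$ its two lexicographic orders, or embed a finite doubly ordered set in $\omega^2$ by ranks.
- PM$^{(k)}$, due to Bailetti, is usually stated with $\ell=k$. The next lemma shows that this makes no difference.

**Lemma 2.1.** *If some formula has the pattern PM$^{(k)}$, then some formula has it with $\ell=k$.*

*Proof.* By Fact 2.2 below, take an indiscernible witness for $\varphi$, with $\ell\ge k$. For a hypergraph $H$ on $\{1,\dots,\ell\}$, form $H[N]$ by replacing each vertex with a convex block of $N$ vertices. The non-edges of $H[N]$ are exactly the transversals of non-edges of $H$.

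Call $H$ *consistent* if $\varphi$ is consistent on $H[N]$ for every $N$. The complete hypergraph is consistent and the edgeless one is not. So there are $H_0$ and $N$ such that $\varphi$ is inconsistent on $H_0[N]$, while adding one edge $\{u_1,\dots,u_k\}$ to $H_0$ gives a consistent $H_1$.

Let $G$ be a hypergraph on $\{1,\dots,n\}$. Split each block $u$ of $H_1[nN]$ into sub-blocks $(u,g)$, $g\le n$, of size $N$. For each non-edge $g_1<\dots<g_k$ of $G$, delete the edges transversal to $(u_1,g_1),\dots,(u_k,g_k)$. Embed the result in the index structure. Let $\chi_g$ be the conjunction of the instances of $\varphi$ indexed by the sub-blocks $(u,g)$, $u\le\ell$.

The sub-blocks belonging to a clique $X$ form a copy of $H_1[|X|N]$. Those belonging to a non-edge contain a copy of $H_0[N]$. So the $\chi_g$ are consistent on cliques and inconsistent on non-edges. They are instances of a single formula that does not depend on $G$, and compactness finishes the proof. ∎

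The remaining two properties are needed only in §8.

**BTP** [KR2]. Parameters are indexed by the non-empty sequences in $\omega^{<\omega}$. In a *left-leaning* path, the node after $\eta^\frown i$ properly extends some $\eta^\frown j$ with $j\le i$. In a *right-veering* path, it equals or extends some $\eta^\frown j$ with $j>i$. BTP requires consistency along left-leaning paths and, for some $\ell$, $\ell$-inconsistency along right-veering paths.

**WP** [H2, Ki]. Parameters are indexed by $(2^2)^\omega$. Consider finite sets $\eta_0<_{\rm lex}\dots<_{\rm lex}\eta_n$ with $\eta_0\wedge\eta_n\triangleleft\dots\triangleleft\eta_{n-1}\wedge\eta_n$. Such a set is a *right-comb* if any two members, at their first difference, differ only in the first coordinate. It is an *up-comb* if they differ only in the second. WP requires consistency on right-combs and, for some $\ell$, $\ell$-inconsistency on up-combs.

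A family $(b_\eta)$ is *indiscernible* if $\operatorname{tp}(b_{\bar\eta})$ depends only on the quantifier-free type of $\bar\eta$.

**Fact 2.2** (modeling). *Given a family indexed by a universal structure in one of the above classes, and any $I$ in that class, there is an indiscernible family indexed by $I$ that retains every formula true of all tuples of a given quantifier-free index type.*

This follows by compactness from the Ramsey property of the three classes [TT, Sc, BF, NR].

**Fact 2.3** [Ho, Theorem 6.4.5]. *In any theory, for all $a,b,Z$ there is $a'\equiv_Za$ such that the algebraic closures of $Za'$ and $Zb$ intersect in that of $Z$.*

## 3. Gluing

A kernel configuration $C$ is of one of two kinds.

- It is *algebraic* if it is given by a non-constant monic $\mu\in K[X]$. Then $T^C_\theta$ says that $\mu(\theta)=0$. It is *trivial* if $\deg\mu=1$.
- It is *transcendental* if it is given by a function $c$ from monic irreducible polynomials to $\mathbb N\cup\{\infty\}$. Then $T^C_\theta$ says that $\ker f(\theta)^{c(f)}=\ker f(\theta)^{c(f)+1}$ whenever $c(f)<\infty$. Existentially closed models satisfy the same equalities for images [C1, Corollary 3.13].

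**Lemma 3.1.** *If $T\theta^C$ exists, then a definitional expansion of it is the model companion of some $T_R$. Here $\theta$ is the action of an element $X\in R$. If $C$ is non-trivial, then $1$ and $X$ are linearly independent over $K$.*

*Proof.* In the algebraic case take $R=K[X]/(\mu)$. Otherwise, following the construction of the ring $R_C$ in [C1], take
$$R=K[X,(s_f)_{c(f)<\infty}]\big/\big(f^{c(f)+1}s_f-f^{c(f)},\ fs_f^2-s_f\big).$$
The map $s_f\mapsto1/f$ into $K(X)$ shows that $1,X$ are independent.

In an $R$-module, $\epsilon=fs_f$ is idempotent. Both $f^{c(f)}$ and $s_f$ vanish on $\ker\epsilon$, and $s_f$ inverts $f$ on $\operatorname{im}\epsilon$. Hence $f^{c(f)}$ and $f^{c(f)+1}$ both have kernel $\ker\epsilon$ and image $\operatorname{im}\epsilon$.

Conversely, the equalities for kernels and images give $V=\ker f(\theta)^{c(f)}\oplus\operatorname{im}f(\theta)^{c(f)}$, and the preceding description defines $s_f$ from $\theta$. A linear map intertwining two such endomorphisms respects these decompositions, so it commutes with every $s_f$. In particular the $s_f$ commute with each other.

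Thus models of $T\theta^C$ expand definably to models of $T_R$. Every model of $T_R$ is a model of $T^C_\theta$, and its embeddings into models of $T\theta^C$ are $R$-linear. ∎

From now on $T^*$ is the model companion of $T_R$, and $\operatorname{acl}$ is computed in $L$. Write $V(A)$ for the set of vectors with all coordinates in $A$. A subset $A$ of a model of $T^*$ is *closed* if $A=\operatorname{acl}(A)$ and $V(A)$ is a submodule.

**Lemma 3.2.** *Let $N\models T$, let $U$ be a subspace of $V(N)$, and let $P$ be an $R$-module containing $U$ as a $K$-subspace. Then there are $N^*\models T^*$ with $N\preceq N^*|_L$ and an $R$-linear embedding $P\to V(N^*)$ fixing $U$.*

*Proof.* Take $N'\succeq N$ with $|V(N')|=\lambda>|N|+|P|+|R|+|L|$. Embed $P$ in $V(N')$, $K$-linearly over $U$. A complement of the image has dimension $\lambda$, so it can be given the structure of the free module $R^{(\lambda)}$. This makes $N'$ a model of $T_R$. Embed it in a model of $T^*$. ∎

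In particular, each completion of $T$ is a reduct of a completion of $T^*$. This proves the "only if" directions of Theorem A.

The next lemma is the usual description of types in a generic expansion; compare [CP].

**Lemma 3.3.** *An $L$-elementary bijection between closed subsets of models $M_1,M_2\models T^*$ that is $R$-linear on vectors is $L^*$-elementary.*

*Proof.* Identify the two closed sets with a single set $A$. By Fact 2.3, embed $M_1|_L$ and $M_2|_L$ elementarily in a model of $T$ so that they intersect in $A$. The two module structures agree on $V(M_1)\cap V(M_2)=V(A)$, so they extend to $V(M_1)+V(M_2)$. By Lemma 3.2, $M_1$ and $M_2$ are then substructures of one model of $T^*$. Apply model completeness. ∎

Fix a monster model $\mathbb M$ of a completion of $T^*$. We take it to be the reduct of a monster model in a language $L^+$ with Skolem functions. Write $\langle Z\rangle$ for the Skolem hull of $Z$. It is closed, and it is the $L^+$-algebraic closure of $Z$.

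**Lemma 3.4** (gluing). *Let $D_1,\dots,D_n$ be small closed sets and let $f_j:D_j\to\mathbb M$ be $L$-elementary. Suppose that the* relation space
$$\Big\{(v_j)\in\bigoplus_jV(D_j):\sum_jf_j(v_j)=0\Big\}$$
*is an $R$-submodule. Then there is a map $g$ such that every $gf_j$ is $L^*$-elementary. If $f_1$ is the inclusion, then $g$ can be chosen to fix $D_1$ pointwise.*

*Proof.* The space $U=\sum_j f_j(V(D_j))$ is the quotient of the direct sum by the relation space. So it has a module structure making every $f_j$ $R$-linear. Apply Lemma 3.2 with $P=U$ and a small $N\preceq\mathbb M|_L$ containing all the images.

Each $f_j(D_j)$ is closed in the resulting model $N^*$. By Lemma 3.3, $f_j$ is $L^*$-elementary as a map into $N^*$. In particular $N^*\equiv\mathbb M|_{L^*}$, and we let $g$ be an elementary embedding of $N^*$ in $\mathbb M$. For the last assertion, compose $g$ with an automorphism. ∎

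## 4. Proof of Theorem A(1)

Suppose that $T$ is NSOP$_n$, where $n\geq3$, and that an $L^*$-formula $\rho(x,y)$ has an infinite chain. We find an $n$-cycle.

Take an $L^+$-indiscernible $\rho$-chain $(a_s)$ indexed by $\omega+\Lambda+\omega^*$, where $\Lambda=\omega\times\omega$ is ordered lexicographically. Let $E$ be the Skolem hull of the two outer pieces. For $S\subseteq\Lambda$, put $H(S)=\langle E,a_s:s\in S\rangle$.

Increasing injections $S\to S'$ induce $L^+$-elementary maps $H(S)\to H(S')$ over $E$. Through these we identify all the modules $V(H(s))$ with one module $P_1\supseteq V(E)$, and all the modules $V(H(s,t))$, $s<t$, with one module $P_2$. We write $\alpha(s)$ and $d(s,t)$ for the copies of $\alpha\in P_1$ and $d\in P_2$.

We need two observations.

**(a)** If $\alpha(s)=\alpha(s')$ for some $s<s'$, then $\alpha\in V(E)$.

**(b)** If $d(s,t)-d(s',t)-d(s,t')+d(s',t')=0$ for some $s<s'<t<t'$, then there are $\alpha,\beta\in P_1$ such that $d(s,t)=\alpha(s)+\beta(t)$ identically.

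Indeed, the Skolem terms involved use only finitely many outer indices. By indiscernibility we may therefore move $s$ into the left outer piece and $t'$ into the right one. This proves (a). In (b) it gives
$$d(s',t)=d(s',t')+\big(d(s,t)-d(s,t')\big),$$
where now the first summand lies in $H(s')$ and the second lies in $H(t)$.

**A cycle in $T$.** Put $\Lambda_i=\{i\}\times\omega$, and let $\tau:H(\Lambda_0)\to H(\Lambda_1)$ be induced by $(0,m)\mapsto(1,m)$. The sequence $(H(\Lambda_i))_{i<\omega}$ is indiscernible. By NSOP$_n$ and compactness, $\operatorname{tp}_L(H(\Lambda_0),H(\Lambda_1))$ has an $n$-cycle. So there are $L$-elementary maps $f_u:H(\Lambda_0\cup\Lambda_1)\to\mathbb M$, for $u\in\mathbb Z/n$, with
$$f_u\circ\tau=f_{u+1}\quad\text{on }H(\Lambda_0).\tag{1}$$
In particular, all the $f_u$ agree on $E$.

For $\mathbf d=(d_u)\in P_2^{\,n}$ and $\mathbf m=(m_u)\in\omega^n$, put
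$$\Phi_{\mathbf m}(\mathbf d)=\sum_uf_u\big(d_u((0,m_u),(1,m_{u+1}))\big).$$

We may assume that $\ker\Phi_{\mathbf m}$ does not depend on $\mathbf m$. To see this, take increasing injections $h_u:\omega\to\omega$. Precomposing each $f_u$ with the map induced by $h_u$ on $\Lambda_0$ and $h_{u+1}$ on $\Lambda_1$ preserves (1). Given $N$ and finitely many $\mathbf d$, the finite product Ramsey theorem provides $h_u$ that make the truth of each equation $\Phi_{\mathbf m}(\mathbf d)=0$ constant on $\{0,\dots,N\}^n$. Now apply compactness.

**The common kernel $Z$ is a submodule.** Let $\mathbf d\in Z$. Since $n\ge3$, only the $u$-th summand of $\Phi_{\mathbf m}$ involves both $m_u$ and $m_{u+1}$. Take the alternating sum over $m_u,m_{u+1}\in\{0,1\}$. The other summands cancel, and (b) gives
$$d_u(s,t)=\alpha_u(s)+\beta_u(t).\tag{2}$$
Put $\gamma_u=\alpha_u+\beta_{u-1}$. By (1), we have $\Phi_{\mathbf m}(\mathbf d)=\sum_uf_u(\gamma_u((0,m_u)))$. Varying one $m_u$ at a time and using (a), we get
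$$\gamma_u\in V(E)\ \text{ for all }u,\qquad \sum_u\gamma_u=0.\tag{3}$$
Conversely, (2) and (3) imply $\mathbf d\in Z$. These conditions are $R$-linear, so $Z$ is a submodule.

Now $Z$ is the relation space of the restrictions of the $f_u$ to $H((0,0),(1,0))$. Let $g$ be given by Lemma 3.4. By (1), the tuples $gf_u(a_{(0,0)})$ form an $n$-cycle for $\rho$. ∎

## 5. Systems along an indiscernible sequence

Let $E=\langle E\rangle$. Let $(c_i)_{i\in\mathbb Q}$ be a sequence of possibly infinite tuples that is $L^+$-indiscernible over $E$. For a tuple $a$, put
$$A=\langle Ea\rangle,\quad B_i=\langle Ec_i\rangle,\quad B=B_0,\quad D=\langle Eac_0\rangle,\quad M=\langle E,c_i:i\in\mathbb Q\rangle.$$
Let $\iota_i:B\to B_i$ be the canonical $L^+$-isomorphism over $E$.

A *system for $a$* is a family of $L$-elementary maps $f_i:D\to\mathbb M$, $i\in\mathbb Q$, that agree on $A$ and satisfy $f_i|_B=\iota_i$. It is *indiscernible* if the sequence of tuples $(f_i(d))_{d\in D}$, $i\in\mathbb Q$, is $L^+$-indiscernible.

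By Ramsey's theorem, compactness and an automorphism, any system yields an indiscernible system over the same sequence $(c_i)$. This process retains every $L^+$-formula that held of all increasing tuples. We call it *extraction*.

**Lemma 5.1.** *Suppose that $T$ does not have a given one of the four patterns, and let $J$ be a universal index structure for it. Let $(c_\sigma)_{\sigma\in J}$ be a family that along every path has the Ehrenfeucht–Mostowski type over $E$ of $(c_i)$, or of its reverse. Let $\pi(x,y)\supseteq\operatorname{tp}_{L^+}(c_0/E)$ be a partial $L^+$-type over $E$ such that $\bigcup_{\sigma\in S}\pi(x,c_\sigma)$ is consistent for every good set $S$. Then some $a\models\pi(x,c_0)$ has an indiscernible system.*

*Proof.* Enumerate Skolem hulls by $L^+(E)$-terms. Let $\Psi(u,v)$ be the set of $L$-formulas true of $(\langle Ea\rangle,\langle Ec\rangle)$ for all $(a,c)\models\pi$. It is closed under conjunction.

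Each $\psi\in\Psi$ is consistent along the good sets of the family $(\langle Ec_\sigma\rangle)_\sigma$. If $\{\psi(u,B_i):i\in\mathbb Q\}$ were inconsistent, it would be $\ell$-inconsistent for some $\ell$, and $\psi$ would have the pattern. Hence some $A'$ realizes $\bigcup_i\Psi(u,B_i)$. By Ramsey's theorem and compactness, we may assume that $\operatorname{tp}_L(A',B_i)$ does not depend on $i$.

This type contains $\Psi$. By compactness it is therefore the $L$-type of $(\langle Ea\rangle,\langle Ec\rangle)$ for some $(a,c)\models\pi$. After an automorphism over $E$, we may take $c=c_0$. Extend the $L$-elementary maps $AB\to A'B_i$ to $D$, and extract. ∎

**Lemma 5.2.** *Let $(f_i)$ be a system for $a$ with $f_0(A)\cap M\subseteq B$. Let $\varphi$ be an $L^*$-formula, and let $p_0,\dots,p_{\ell-1}$ be tuples from $B$ with $\models\varphi(a,p_i)$. Suppose that*

$(\dagger)$ *whenever $d_i\in V(\langle ap_i\rangle)$ and $\sum_{i<\ell}f_i(d_i)\in V(M)$, every $d_i$ lies in $V(A)+V(B)$.*

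*Then $\{\varphi(x,\iota_i(p_i)):i<\ell\}$ is consistent.*

*Proof.* Consider the inclusion of $M$ together with the maps $f_i|_{\langle ap_i\rangle}$. Let $m+\sum_i f_i(d_i)=0$ be a relation. By $(\dagger)$, write $d_i=u_i+v_i$ with $u_i\in V(A)$ and $v_i\in V(B)$. Put $u=\sum_i u_i$.

Then $f_0(u)\in V(M)$, so $f_0(u)\in V(B)$. Since $f_0$ is injective and fixes $B$, we have $u=f_0(u)\in V(B)$. The relation space therefore consists exactly of those tuples in $V(M)\oplus\bigoplus_iV(\langle ap_i\rangle)$ that can be written as
$$d_i=u_i+v_i,\qquad m=-\sum_iu_i-\sum_i\iota_i(v_i),$$
with $u_i\in V(A)$, $v_i\in V(B)$ and $\sum_iu_i\in V(B)$.

The $\iota_i$ are $R$-linear, so this is a submodule. Take $g$ from Lemma 3.4, fixing $M$. Then $gf_0(a)$ satisfies every $\varphi(x,\iota_i(p_i))$. ∎

Call $(c_i)$ a *block sequence* if $c_i=(r_{i,m})_{m\in\mathbb Z}$, where the lexicographically ordered sequence $(r_{i,m})_{(i,m)\in\mathbb Q\times\mathbb Z}$ is $L^+$-indiscernible over $E$. We call the $r_{i,m}$ *rows*.

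**Lemma 5.3.** *For an indiscernible system over a block sequence, $f_i(D)\cap M=B_i$ for every $i$.*

*Proof.* It suffices to treat $i=0$. Suppose that $f_0(d)=t(\bar r_-,\bar r_0,\bar r_+)$. Here $t$ is an $L^+(E)$-term, and $\bar r_-,\bar r_0,\bar r_+$ are finite tuples of rows from blocks with negative, zero and positive indices respectively.

Multiply all block indices by a sufficiently small positive rational. By indiscernibility of the system, we obtain
$$t(\bar r_-,\bar r_0,\bar r_+)=f_0(d)=t(\bar r'_-,\bar r_0,\bar r'_+),$$
with the indices ordered as $\bar r_-<\bar r'_-<\bar r_0<\bar r'_+<\bar r_+$.

Block $0$ has no first or last row. By indiscernibility of the rows, the equality of the two terms persists when $\bar r'_-$ and $\bar r'_+$ are replaced by suitably placed rows of block $0$. Hence $f_0(d)\in B$. ∎

## 6. Proof of Theorem A(2)

Fix one of the patterns ATP, GP and PM$^{(k)}$. Suppose that $T$ does not have it, while an $L^*$-formula $\varphi$ has it in $\mathbb M$ with $\ell$-inconsistent paths. For ATP, take $\ell=2$.

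By Fact 2.2, fix an $L^+$-indiscernible witness $(b_\eta)$. We may index it by any structure in the class, keeping the same types of tuples. We replace each index by many copies and then use a pigeonhole argument, in the spirit of [KR1, §2.3]. Replacing nodes by antichains is also a step in [C4].

### Step 1: homogeneous realizations

We choose complete $L^+$-types $P_Z(x,y_Z)$, for finite good sets $Z$, with the following properties. They depend only on the quantifier-free type of $Z$. They are compatible with restriction. Each $P_Z$ contains $\operatorname{tp}_{L^+}(b_Z)$ and all $\varphi(x,y_\zeta)$ with $\zeta\in Z$.

For GP and PM$^{(k)}$, a good set indexes an indiscernible sequence, so Ramsey's theorem gives such types.

For ATP, let $\eta^\#$ be obtained from $\eta\in\omega^{<\omega}$ by adding $1$ to each entry and then appending $0$. The nodes $\eta^\#$ form an antichain, and $\#$ preserves the quantifier-free types of antichains. Choose $a$ satisfying all $\varphi(x,b_{\eta^\#})$. Apply Fact 2.2 over $a$ to the family $(b_{\eta^\#})_\eta$, obtaining $(b'_\eta)$. Put $P_Z=\operatorname{tp}_{L^+}(a,b'_Z)$.

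Say that $a$ is *adapted* to a good set $X$ if $(a,b_Z)\models P_Z$ for all finite $Z\subseteq X$. Such an $a$ exists by compactness.

A *vector term* is a tuple of $L^+$-terms $e(x,y)$ whose value lies in $V$ when $(x,y)\models P_{\{\eta\}}$. Call $e$ *flat* if some $P_Z$ contains an equation
$$e(x,y_\zeta)-e(x,y_{\zeta'})=s(y_Z),$$
where $\zeta\ne\zeta'$ and $s$ is a tuple of $L^+$-terms.

### Step 2: copies of indices

Let $\kappa=(|L^+|+2^{\aleph_0})^+$. Let $J$ be a countable universal index structure, with $J=\omega^{<\omega}$ for ATP. We construct an index structure $I$, a set $W\subseteq I$ with $|W|\le2^{\aleph_0}$, and distinct elements $\eta_{\sigma,m,\alpha}\in I\setminus W$ for $(\sigma,m,\alpha)\in J\times\mathbb Z\times\kappa$, satisfying the following.

- **(I1)** If $S\subseteq J$ is good, then so is $W\cup\{\eta_{\sigma,0,\alpha}:\sigma\in S,\ \alpha<\kappa\}$.
- **(I2)** If $Y\subseteq J$ is a non-empty path, then the tuples $(\eta_{\sigma,m,\alpha})_{\alpha<\kappa}$, for $(\sigma,m)\in Y\times\mathbb Z$, form a quantifier-free indiscernible sequence over $W$. Its Ehrenfeucht–Mostowski type does not depend on $Y$.
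- **(I3)** For all $\sigma$ and $\alpha$, every finite good set with a marked element has a copy in $W\cup\{\eta_{\sigma,0,\alpha}\}$, of the same quantifier-free type, whose marked element is $\eta_{\sigma,0,\alpha}$.
- **(I4)** If $\sigma_0<\dots<\sigma_{\ell-1}$ is a path and $\alpha_0=0$, then $\{\eta_{\sigma_i,0,\alpha_i}:i<\ell\}$ is a path for all $\alpha_1,\dots,\alpha_{\ell-1}$.

*GP.* Let $I=\omega+(J\times\mathbb Z\times\kappa)+\omega$ in both orders, and let $W$ consist of the two outer pieces. Order the middle piece lexicographically, using $(<_1,<,<)$ for the first order and $(<_2,>,<)$ for the second. Along a path, the sets $\{(\sigma,m)\}\times\kappa$ are convex in both orders, internally ordered alike, and mutually ordered oppositely. The four conditions follow.

*PM$^{(k)}$.* Use the same $I$ and $W$, with the first order. Declare a $k$-set to be a non-edge exactly when both of the following hold:

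- it lies in the middle piece and has $k$ distinct pairs $(\sigma,m)$;
- its $\sigma$-coordinates either contain a repetition or form a non-edge of $J$.

Over a clique of $J$, with $m=0$, there are no non-edges. Along a path, the non-edges are exactly the $k$-sets in the middle piece with distinct pairs $(\sigma,m)$. The four conditions follow.

*ATP.* Choose $*\in\omega^\omega$ containing every finite string as a consecutive substring, and put $W=\omega^\omega\setminus\{*\}$. Form $I$ from $\omega^{\le\omega}$ by adding, above $*$, the nodes $\eta_{\sigma,m,\alpha}$ and further nodes $h_{\sigma,m}$ for $m\in\mathbb Z\cup\{\infty\}$. Arrange them as follows.

- The immediate successors of $h_{\sigma,m}$, for $m\in\mathbb Z$, are the $\eta_{\sigma,m,\alpha}$, ordered by $\alpha$.
- The nodes $\eta_{\sigma,m,\alpha}$ with $\alpha>0$ are maximal. The only immediate successor of $\eta_{\sigma,m,0}$ is $h_{\sigma,m+1}$.
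- The node $h_{\sigma,\infty}$ is the supremum of the $h_{\sigma,m}$.
- The nodes belonging to $\sigma^\frown0,\sigma^\frown1,\dots$ lie in separate cones above $h_{\sigma,\infty}$, in that order.

Conditions (I1), (I2) and (I4) follow from this description; recall that $\ell=2$. For (I3), let $Z\subseteq\omega^{<\omega}$ be a finite antichain with marked element $\zeta_0$. Choose $\rho$ with $\rho^\frown\zeta_0\triangleleft *$. Send $\zeta_0$ to $\eta_{\sigma,0,\alpha}$, and send each other $\zeta$ to a branch through $\rho^\frown\zeta$.

### Step 3: a system

Index the witness by $I$, and put
$$E=\langle b_W\rangle,\qquad r_{\sigma,m}=(b_{\eta_{\sigma,m,\alpha}})_{\alpha<\kappa},\qquad c_\sigma=(r_{\sigma,m})_{m\in\mathbb Z}.$$
By (I2), there is a block sequence $(c_i)_{i\in\mathbb Q}$ whose Ehrenfeucht–Mostowski type over $E$ is that of $(c_\sigma)$ along every path.

For a tuple of variables $y$ shaped like $c_\sigma$, let $y^\alpha$ be the $\alpha$-th entry of its row $0$. Let $b^\alpha$ be the corresponding entry of $c_0$. Let $\pi(x,y)$ be the partial type over $E$ that says:

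1. $y\models\operatorname{tp}_{L^+}(c_0/E)$;
2. $(x,b_W,(y^\alpha)_\alpha)$ realizes the types $P_Z$ prescribed for the good set $W\cup\{\eta_{\sigma,0,\alpha}:\alpha<\kappa\}$, which do not depend on $\sigma$;
3. $e(x,y^\alpha)-e(x,y^\beta)\notin V(\langle Ey\rangle)$ for every non-flat $e$ and all $\alpha\ne\beta$.

Let $S\subseteq J$ be good, and let $X$ be the good set given by (I1). Choose $a$ adapted to $X$. By Fact 2.3 in $L^+$, we may assume that $\langle ab_X\rangle\cap\langle b_I\rangle=\langle b_X\rangle$. For $\sigma\in S$, a failure of condition 3 for $(a,c_\sigma)$ would put the difference in $\langle b_X\rangle$, making $e$ flat. Hence $a\models\bigcup_{\sigma\in S}\pi(x,c_\sigma)$.

Lemma 5.1 now gives some $a\models\pi(x,c_0)$ with an indiscernible system $(f_i)$. The vector terms behave in one of two ways.

**(F)** *If $e$ is flat, then $e(a,b^\alpha)\in V(A)+V(B)$ for every $\alpha$.* Indeed, by (I3) and condition 2, there is $w\in W$ with $e(a,b^\alpha)-e(a,b_w)\in V(\langle Eb^\alpha\rangle)$.

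**(N)** *If $e$ is not flat, then for each $i$ the vectors $f_i(e(a,b^\alpha))$, $\alpha<\kappa$, are pairwise distinct modulo $V(M)$.* This follows from Lemma 5.3 and condition 3.

### Step 4: choosing the copies

Put $\alpha_0=0$, and choose $\alpha_1,\dots,\alpha_{\ell-1}$ recursively as follows. For $i\geq0$, let
$$U_i=f_0(V(A))+\sum_{j<i}f_j\big(V(\langle ab^{\alpha_j}\rangle)\big).$$
This space has size less than $\kappa$, and there are fewer than $\kappa$ vector terms. So for $i\ge1$, (N) lets us choose $\alpha_i$ such that
$$f_i(e(a,b^{\alpha_i}))\notin U_i+V(M)\quad\text{for every non-flat }e.$$

We verify $(\dagger)$ for $p_i=b^{\alpha_i}$. Suppose that $\sum_{i<\ell}f_i(d_i)\in V(M)$, and use downward induction on $i$. If $d_j\in V(A)+V(B)$ for all $j>i$, then $f_i(d_i)\in U_i+V(M)$.

- For $i\ge1$, the choice of $\alpha_i$ shows that $d_i$ is the value of a flat term. So (F) applies.
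- For $i=0$, we have $f_0(d_0-u)\in V(M)$ for some $u\in V(A)$. Lemma 5.3 gives $d_0-u\in V(B)$.

Lemma 5.3 also gives $f_0(A)\cap M\subseteq B$. By Lemma 5.2, the set $\{\varphi(x,\iota_i(b^{\alpha_i})):i<\ell\}$ is consistent. By (I4), its parameters have the type of a path of length $\ell$ in the witness. This is a contradiction. ∎

## 7. Proof of Theorem A(3)

Suppose that $\operatorname{acl}$ has exchange, that $T$ is NCTP, and that an $L^*$-formula $\varphi$ has CTP with $\ell$-inconsistent paths. In this section, "independent" and "basis" refer to the pregeometry $\operatorname{acl}$.

Take an $L^+$-indiscernible witness indexed by a stem of order type $\omega$ followed by a copy $J$ of $\omega^{<\omega}$. Let $E$ be the Skolem hull of the parameters on the stem. All paths in $J$ have the same Ehrenfeucht–Mostowski type over $E$. Let $(c_i)_{i\in\mathbb Q}$ have the reverse of this type.

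In any formula, the lowest nodes of a path can be replaced by sufficiently high nodes of the stem. Therefore
$$\operatorname{tp}_{L^+}(c_{>i}/Ec_{\le i})\text{ is finitely satisfiable in }E.\tag{4}$$
Apply Lemma 5.1 with $\pi=\{\varphi\}\cup\operatorname{tp}_{L^+}(c_0/E)$. We obtain $a\models\varphi(x,c_0)$ and an indiscernible system for $a$. Let $A'$ be the common image of $A$.

**Making the system independent.** By (4), the sets $B_i$ are independent over $E$. Indeed, a formula witnessing a dependence over later sets can be made to witness one over $E$.

It follows that $A'$ is independent from $\bigcup_iB_i$ over $E$. Otherwise some finite $\bar a\subseteq A'$ depends on $\bigcup_{i\in S}B_i$ for a finite $S$. By indiscernibility, it does so for infinitely many disjoint translates of $S$. These sets are independent over $E$, so adjoining them one after another lowers the dimension of $\bar a$ infinitely often, which is impossible.

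Replace $A'$ by a realization of its $L$-type over $\bigcup_iB_i$ that is independent from $M$ over $E$. Let $\bar\alpha$ be a basis of $A$ over $E$, and let $\bar\delta$ be a basis of $D$ over $A\cup B$. Extend the maps $AB\to A'B_i$ to $D$ afresh, one at a time, so that $f_0(\bar\alpha)$ and all the $f_i(\bar\delta)$ together form an independent family over $M$.

This independence is expressed by negations of uniformly algebraic formulas, with Skolem terms in the $c_j$ as parameters. It therefore survives extraction, and we may assume that the system is indiscernible. Since $f_i(D)=\operatorname{acl}(B_i,f_0(\bar\alpha),f_i(\bar\delta))$, independence gives
$$f_0(A)\cap M=E,\qquad f_0(D)\cap f_1(D)=f_0(A),\tag{5}$$
$$\operatorname{acl}\big(f_0(D)\cup f_1(D)\big)\cap M=\operatorname{acl}(B_0B_1).\tag{6}$$

**Verifying $(\dagger)$.** Suppose that $\sum_{i<\ell}f_i(d_i)\in V(M)$, where $d_i\in V(D)$. Write the sum as a term in finitely many $c_j$. Fix $i$ and put $d=d_i$.

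Replace the index $i$ throughout this equation by a slightly larger $i'$, and subtract. This gives $f_i(d)-f_{i'}(d)\in V(M)$. By indiscernibility, $f_0(d)-f_1(d)\in V(M)$. By (6) and indiscernibility, there is a tuple $s$ of $L^+(E)$-terms with
$$f_j(d)-f_{j'}(d)=s(c_j,c_{j'})\qquad\text{for all }j<j'.$$
In particular, $s(c_0,c_1)=s(c_0,c_2)-s(c_1,c_2)$.

By (4), we can replace $c_2$ in this equation by a tuple $e$ from $E$, keeping all values in $V$. Put $v=s(c_0,e)\in V(B)$. Then $f_0(d-v)=f_1(d-v)$, so $d-v\in V(A)$ by (5).

Thus Lemma 5.2 applies with every $p_i=c_0$. It shows that $\{\varphi(x,c_i):i<\ell\}$ is consistent, a contradiction. ∎

## 8. Proof of Theorem B

### The starting theories

RCF is NIP and has exchange. With $V$ the positive multiplicative group, it satisfies (H4) by [BG]; see also [C4, §2].

Let $\operatorname{ac}:\mathbb R((t))\to\mathbb R$ be the leading-coefficient map, and let $v$ be the valuation. Consider the three-sorted structure consisting of the field, the value group and the residue field, with the maps $v$ and $\operatorname{ac}$. Code it in one sort and Morleyize.

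By Delon's theorem, a henselian valued field of residue characteristic zero with an angular component is NIP when its residue field is NIP [Si, Appendix A]. So this theory is NIP.

By Pas's theorem [Pa], it eliminates quantifiers over the valued field. Hence every formula $\psi(\bar x,w)$, with $\bar x$ in the residue field, is equivalent to a finite disjunction of formulas $\gamma(w)\wedge\chi(\bar x,\tau(w))$. Here $\chi$ is a ring formula and $\tau$ is a tuple of residue-valued terms. The condition in (H4) holds of a disjunction exactly when it holds of some disjunct. So (H4) follows from (H4) for RCF.

Thus $T\theta^C$ exists in both cases. By Theorem A, it is NATP in case 1 and NCTP in case 2. It remains to construct the configurations.

### A common tool

Let $M$ be a sufficiently saturated model of $T\theta^C$. Let $F$ be its real closed field, so that $V=F_{>0}$. Define
$$\Theta(z,z';u,c):\quad z+u>0\ \wedge\ z'+u>0\ \wedge\ \theta(z+u)=c\cdot(z'+u).$$
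Two instances with the same $u$ and different values of $c$ are inconsistent.

**Lemma 8.1.** *If $u_1,\dots,u_n\in F$ are distinct and $c_1,\dots,c_n\in F_{>0}$, then $\bigwedge_i\Theta(z,z';u_i,c_i)$ is consistent.*

*Proof.* In an elementary extension of $M|_L$, take $z,z'>F$ algebraically independent over $F$. By unique factorization in $F[z,z']$, the $2n$ vectors $z+u_i$ and $c_i(z'+u_i)$ are linearly independent over $V(M)$.

Let $U$ be their span together with $V(M)$. Take $R$ and $X$ from Lemma 3.1, and let $e_1,\dots,e_n$ be the standard basis of $R^n$. Since $1,X$ are linearly independent, the assignments
$$z+u_i\mapsto e_i,\qquad c_i(z'+u_i)\mapsto Xe_i$$
embed $U$ in $V(M)\oplus R^n$ over $V(M)$. Lemma 3.2 gives a model of $T\theta^C$ that extends $M$ and in which $(z,z')$ satisfies the conjunction. The extension is elementary by model completeness. ∎

### Case 1: CTP and WP

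We may assume that $\mathbb R((t))\preceq M|_L$. For $\eta\in2^\omega$, put
$$b_\eta=\sum_{i<\omega}\eta(i)(i+1)t^i,$$
and choose pairwise distinct positive reals $c_\eta$. Let $\varphi_\eta(x,z,z')$ be the formula
$$x\ne b_\eta\ \wedge\ v(x-b_\eta)\text{ is even}\ \wedge\ \Theta\big(z,z';\operatorname{ac}(x-b_\eta),c_\eta\big).$$
These are instances of a single formula. Write $\Delta(\eta,\nu)$ for the first place at which $\eta$ and $\nu$ differ.

**(i)** *If $\Delta(\eta,\nu)$ is odd, then $\varphi_\eta\wedge\varphi_\nu$ is inconsistent.*

Suppose that both formulas hold. Then $v(x-b_\eta)$ and $v(x-b_\nu)$ are even, while $v(b_\eta-b_\nu)$ is odd. The ultrametric inequality forces
$$v(x-b_\eta)=v(x-b_\nu)<v(b_\eta-b_\nu).$$
Hence $\operatorname{ac}(x-b_\eta)=\operatorname{ac}(x-b_\nu)$, and so $c_\eta=c_\nu$. This is a contradiction.

**(ii)** *Let $Y\subseteq2^\omega$ be finite. Suppose that for some $\nu\in Y$ the numbers $\Delta(\nu,\eta)$, $\eta\in Y\setminus\{\nu\}$, are even and pairwise distinct. Then $\{\varphi_\eta:\eta\in Y\}$ is consistent.*

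Obtain $\xi$ by changing $\nu$ at a sufficiently large even place, and put $x=b_\xi$. The numbers $n_\eta=\Delta(\xi,\eta)$, for $\eta\in Y$, are even and pairwise distinct. We have $v(x-b_\eta)=n_\eta$ and $\operatorname{ac}(x-b_\eta)=\pm(n_\eta+1)$. These residues are distinct, so Lemma 8.1 supplies $z$ and $z'$.

For WP, identify $(2^2)^\omega$ with $2^\omega$ by putting first coordinates at even places and second coordinates at odd places. Right-combs are consistent by (ii), with $\nu$ the last element. Up-combs are $2$-inconsistent by (i).

For CTP, associate with $\sigma\in2^n$ the sequence
$$\hat\sigma=(0,\ 0,\sigma(0),\ 0,\sigma(1),\ \dots,\ 0,\sigma(n-1),\ 1,0,0,\dots).$$
If $\sigma\triangleleft\tau$, then $\Delta(\hat\sigma,\hat\tau)=2|\sigma|+1$. If $\sigma$ and $\tau$ are incomparable, then $\Delta(\hat\sigma,\hat\tau)=2|\sigma\wedge\tau|+2$. So the family $(\varphi_{\hat\sigma})$ is $2$-inconsistent along chains by (i). It is consistent along finite combs by (ii), with $\nu$ coming from the first element, and hence along all combs. This proves Theorem B(1).

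### Case 2: BTP

Choose non-empty open intervals $I_\eta$, for $\eta\in\omega^{<\omega}$, such that $I_{\eta^\frown0}<I_{\eta^\frown1}<\cdots$ all lie inside $I_\eta$. Let $J_{\eta^\frown i}\subseteq I_\eta$ be the convex hull of $I_{\eta^\frown0}\cup\dots\cup I_{\eta^\frown i}$. To the node $\eta^\frown i$ assign the formula
$$x\in J_{\eta^\frown i}\ \wedge\ \Theta(z,z';|\eta|,i+1).$$
These are again instances of a single formula.

Along a left-leaning path, the intervals $J$ are nested and the lengths of the nodes strictly increase. So the formulas are consistent, by Lemma 8.1 and compactness.

Along a right-veering path, every node after $\eta^\frown i$ equals or extends some $\eta^\frown j$ with $j>i$. If it equals $\eta^\frown j$, the two instances of $\Theta$ conflict. Otherwise its interval lies inside $I_{\eta^\frown j}$, which is disjoint from $J_{\eta^\frown i}$. So right-veering paths are $2$-inconsistent. This proves Theorem B(2). ∎
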